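\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sard's theorem and monotonicity of $p$-Green functions]
{A Sard theorem and the monotonicity of the $p$-Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, valid for all $1<p<3$, of the monotonicity and rigidity theorem of Chan-Chu-Lee-Tsang for the $p$-Green function of a complete $3$-manifold with non-negative scalar curvature and vanishing second homology. Earlier proofs go through a regularized equation, because Sard's theorem was not available. We show that in dimension three almost every value of a proper $p$-Green function is regular, so that no regularization is needed.
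\end{abstract}

\maketitle

\section{Introduction}

Integrals over the level sets of a Green function are a rich source of monotonic quantities, as Colding \cite{Colding} showed for non-negative Ricci curvature. In dimension three, Stern \cite{Stern} observed that the Gauss-Bonnet theorem on the level sets of a harmonic function brings the scalar curvature into the Bochner formula. With this idea, Munteanu-Wang \cite{MW} obtained a sharp monotonicity formula for the Green function under non-negative scalar curvature, and Agostiniani-Mazzieri-Oronzio \cite{AMO} found a new proof of the positive mass theorem.

\medskip

Chan-Chu-Lee-Tsang \cite{CCLT} extended the formula of Munteanu-Wang to the operator $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ with $1<p\leq2$. The monotonicity for $2<p<3$ was later settled by Benatti-Fogagnolo-Mazzieri \cite[Appendix A]{BFM}. The purpose of this note is to give a simpler proof of \cite[Theorem 1.1]{CCLT}, which covers both ranges at once. Throughout, we write
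\[
a=\frac{3-p}{p-1}.
\]

\begin{thm}\label{main}
Let $(M^3,g)$ be a complete non-compact Riemannian manifold with scalar curvature $R_M\geq0$ and $H_2(M,\Z)=0$, and let $1<p<3$. Assume that the minimal positive $p$-Green function $u$ with pole $x_0$ exists and tends to $0$ at infinity. For a regular value $t$ of $u$, put
\[
F(t)=\int_{\{u=t\}}|\nabla u|^2\,dA .
\]
Then the following hold.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[\bf (a)] $F'(t)\leq4\pi a^2t+t^{-1}F(t)$ at every regular value $t$.
\item[\bf (b)] $t_2^{-1}F(t_2)-4\pi a^2t_2\leq t_1^{-1}F(t_1)-4\pi a^2t_1$ whenever $t_1<t_2$ are regular values.
\item[\bf (a')] If {\bf (a)} is an equality at a regular value $t_0$, then all $t>t_0$ are regular values and $\{u>t_0\}$ is isometric to a Euclidean ball.
\item[\bf (b')] If {\bf (b)} is an equality for regular values $s_0<t_0$, then all $t>s_0$ are regular values and $\{u>s_0\}$ is isometric to a Euclidean ball.
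\end{enumerate}
\end{thm}

The difficulty lies in the use of the Gauss-Bonnet theorem. For $p\neq2$, the function $u$ is a priori only $C^{1,\alpha}$ at its critical points, while Sard's theorem fails in $\R^3$ even for $C^2$ functions \cite{Whitney}. The authors of \cite{CCLT} therefore solve the equation $\dv((|\nabla u_\e|^2+\e)^{(p-2)/2}\nabla u_\e)=0$, prove a monotonicity formula with error terms for $u_\e$, and study the convergence of level set integrals as $\e\to0$. The same regularization is used by Agostiniani-Mantegazza-Mazzieri-Oronzio \cite{AMMO}, by Hirsch-Miao-Tam \cite{HMT}, in \cite{BFM}, and recently by Mazurowski-Yao \cite{MY}. Benatti-Pluda-Pozzetta \cite{BPP} take a different route for $p\leq 2$. They show that almost every level set is a curvature varifold, and prove a weak Gauss-Bonnet theorem for it by approximation with the level sets of $u_\e$.

It is remarked in \cite[Section 1.1]{AMMO} that the critical values of a $p$-harmonic function are expected to form a null set, but that no proof was known. Our new ingredient is a proof of this in the case at hand.

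\begin{thm}\label{sard}
Let $(M^3,g)$ be a complete non-compact Riemannian manifold, let $1<p<3$, and let $u$ be a positive $p$-Green function which tends to $0$ at infinity. Then almost every $t>0$ is a regular value of $u$.
\end{thm}

The inequality that leads to Theorem \ref{main} also shows that $\nabla\log|\nabla u|$ is square integrable on the regular part of almost every level set. On such a surface, the Michael-Simon inequality makes the area of $\{|\nabla u|<\e\}$ decay faster than any power of $\e$. The H\"older continuity of $\nabla u$ permits this only if that set is empty for small $\e$, and Theorem \ref{sard} follows. We can thus work with $u$ itself and with the classical Gauss-Bonnet theorem. There are no approximating solutions, error terms or varifolds.

A few more lines give the version for all levels, which contains \cite[Theorem 1.2]{CCLT}.

\begin{thm}\label{all-levels}
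In the setting of Theorem \ref{main}, define $F(t)$ for every $t>0$ by integrating over $\{u=t,\ \nabla u\neq0\}$. Then $\mF(t)=t^{-1}F(t)-4\pi a^2t$ is a continuous, non-increasing and convex function of $t^{2/(3-p)}$.
\end{thm}

\begin{rem}
Apart from Theorem \ref{sard}, the argument is a streamlined form of known ideas. The vector field $Y$ below, its divergence, and the favourable sign produced by cutting it off near the critical set are taken from \cite{AMO,AMMO}. The relation between $\mF'$ and the monotone quantity of \cite{AMMO}, and the deduction of {\bf (a)} from it, are in \cite[Section 2]{HMT}. Square integrability on almost every level set is also used in \cite{BPP}, and averaging over levels to obtain volume integrals appears in \cite{MY}.
\end{rem}

Section \ref{sec:setting} fixes the notation and lists the results that we quote. Section \ref{sec:ineq} contains the integral inequality and the proof of Theorem \ref{sard}. Theorems \ref{main} and \ref{all-levels} are deduced in Section \ref{sec:proof}.

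\section{Basic Setting}\label{sec:setting}

From now on $M$, $p$ and $u$ are as in Theorem \ref{sard}, so that $-\Delta_pu=\delta_{x_0}$ weakly. The manifold $M$ is connected and without boundary, but need not be orientable. The letters $c,C$ denote positive constants which may change from line to line. We use the following standard facts.

\begin{prop}\label{facts}
Let $M^*=M\setminus\{x_0\}$ and $d=d(x_0,\cdot)$.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] \cite{DiBenedetto,Tolksdorf} Near each compact subset of $M^*$, $u$ is $C^{1,\alpha}$ for some $\alpha\in(0,1)$. It is smooth where $\nabla u\neq0$.
\item[(ii)] \cite[Theorem 6.5]{HKM} If $u$ attains its maximum or minimum over a connected open subset of $M^*$, then it is constant on that subset.
\item[(iii)] \cite[Theorem 2.4]{MRS}, \cite[Theorem 1.2]{AB} Near $x_0$, we have $cd^{-a}\leq u\leq Cd^{-a}$ and $|\nabla u|\leq Cd^{-a-1}$.
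\end{enumerate}
\end{prop}

We also need the Michael-Simon inequality \cite{MS}: if $S\subset\R^n$ is a smooth embedded surface, not necessarily complete, with mean curvature vector $\vec H$, and $\phi\geq0$ is Lipschitz with compact support in $S$, then
\begin{equation}\label{MS}
\left(\int_S\phi^2\right)^{1/2}\leq C\int_S\left(|\nabla^S\phi|+|\vec H|\phi\right).
\end{equation}

\subsection{A change of variable}
As in \cite{Colding}, we replace $u$ by a function modelled on the distance. Set
\[
\rho=u^{-1/a},\quad w=|\nabla\rho|,\quad \Sigma_r=\{\rho=r\},\quad \Omega=\{x\in M^*:w(x)>0\},
\]
with $\rho(x_0)=0$. Then $\rho:M\to[0,\infty)$ is continuous and proper. By Proposition \ref{facts} (iii), $\rho$ is comparable to $d$ and $w$ is bounded near $x_0$. With the co-area formula, this gives
\begin{equation}\label{pole}
\int_0^r\left(\int_{\Sigma_s}w^2\right)ds=\int_{\{\rho<r\}}w^3=O(r^3)\quad\text{as }r\to0.
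\end{equation}
Integrals over level sets are taken with respect to the Hausdorff measure $\mH^2$. Define
\[
\Phi(r)=r^{-a-2}\int_{\Sigma_r\cap\Omega}w^2,\qquad \mI(r)=\Phi(r)-4\pi r^{-a}.
\]
These functions are locally integrable on $(0,\infty)$, and smooth on the open set of regular values. Since $|\nabla u|=a\rho^{-a-1}w$, we have
\begin{equation}\label{dictionary}
\mF(t)=t^{-1}F(t)-4\pi a^2t=a^2\mI(r)\quad\text{for }t=r^{-a}.
\end{equation}

On $\Omega$, let $\nu=\nabla\rho/w$. We denote by $A$, $\mathring A$, $H=\dv\nu$ and $K$ the second fundamental form, its traceless part, the mean curvature and the Gauss curvature of the level sets, and by $\nabla^\top$ the tangential gradient. Put
\[
q=\la\nabla\log w,\nu\ra,\qquad\sigma=w/\rho .
\]
Because $(a+1)(p-1)=2$, the equation $\Delta_pu=0$ says that $J=\rho^{-2}w^{p-2}\nabla\rho$ is weakly divergence free on $M^*$. On $\Omega$ this reads
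\begin{equation}\label{eqn}
2\sigma-H=(p-1)q .
\end{equation}

\subsection{Topology of the regular level sets}

\begin{lma}\label{topology}
Let $r$ be a regular value of $\rho$. Then $N=\{\rho\leq r\}$ is connected. If $H_2(M,\Z)=0$, then $\chi(\Sigma_r)\leq2$.
\end{lma}

\begin{proof}
Let $E=\{\rho\geq r\}$. By the maximum principle, $u$ would be constant on any component of $N$ which misses $x_0$, and on any compact component of $E$. Since $r$ is regular, there are no such components. Hence $N$ is connected and $H_3(M,N)\cong H_3(E,\partial E)=0$. By the exact sequence of the pair, $H_2(N)$ injects into $H_2(M)$, which is zero by hypothesis. As $N$ is a compact $3$-manifold with non-empty boundary $\Sigma_r$, we get $\chi(\Sigma_r)=2\chi(N)=2(1-b_1(N))\leq2$.
\end{proof}

\section{An integral inequality and Sard's theorem}\label{sec:ineq}

No assumption on the curvature or the topology of $M$ is used in this section.

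\subsection{The divergence identity}
On $\Omega$, define
\[
Y=w\left(\nabla^\top\log w+(\sigma-H)\nu\right)
\]
and
\[
Q=\frac12R_M+\frac12|\mathring A|^2+|\nabla^\top\log w|^2+\frac{(p-1)(5-p)}4q^2 .
\]

\begin{lma}\label{identity}
We have $\dv Y=w(Q-K)$ on $\Omega$. Moreover, for each compact set $L\subset M^*$ there are $c,C>0$ such that
\begin{equation}\label{coercive}
\dv Y\geq w\left(c|\nabla\log w|^2-C\right)\quad\text{on }L\cap\Omega.
\end{equation}
\end{lma}

\begin{proof}
Note that $\nabla_\nu\nu=\nabla^\top\log w$. The Ricci identity gives $\dv(\nabla_\nu\nu)=\nu(H)+|A|^2+\Ric(\nu,\nu)$. Hence
\begin{align*}
\dv(\nabla_\nu\nu-H\nu)&=\Ric(\nu,\nu)+|\mathring A|^2-\tfrac12H^2,\\
\dv(\sigma\nu)&=\sigma(q-\sigma+H),\\
\la\nabla\log w,Y/w\ra&=|\nabla^\top\log w|^2+q(\sigma-H).
\end{align*}
The left sides add up to $w^{-1}\dv Y$. By \eqref{eqn},
\[
q(2\sigma-H)-\frac14(2\sigma-H)^2=\frac{(p-1)(5-p)}4q^2,
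\]
and so
\begin{equation}\label{divY}
\frac{\dv Y}{w}=\Ric(\nu,\nu)+|\mathring A|^2+|\nabla^\top\log w|^2+\frac{(p-1)(5-p)}4q^2-\frac14H^2 .
\end{equation}
The Gauss equation $\Ric(\nu,\nu)=\frac12R_M-K+\frac14H^2-\frac12|\mathring A|^2$ turns the right side into $Q-K$. On the other hand, by \eqref{eqn} the last two terms of \eqref{divY} add up to
\[
\frac{(p-1)(3-p)}2q^2+(p-1)\sigma q-\sigma^2 .
\]
Since $1<p<3$, and since $\sigma$ and $\Ric$ are bounded on $L$, this gives \eqref{coercive}.
\end{proof}

\subsection{The integral inequality}

\begin{prop}\label{integral}
Let $\psi\in C_0^\infty(0,\infty)$ be non-negative. Then $\psi(\rho)\dv Y$ and $\psi(\rho)w|\nabla\log w|^2$ are integrable on $\Omega$, and
\begin{equation}\label{master}
a\int_\Omega\psi(\rho)\dv Y\leq\int_0^\infty(r^{a+2}\psi')'\,\Phi\,dr .
\end{equation}
\end{prop}

\begin{proof}
Let $h=\rho^{-a}w^{3-p}$. This function is continuous on $M^*$ and vanishes exactly off $\Omega$. By \eqref{eqn},
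\[
\nabla\log h=(3-p)\nabla^\top\log w+a(\sigma-H)\nu
\]
on $\Omega$. It follows that
\begin{equation}\label{signs}
\la Y,\nabla h\ra\geq0,\qquad a\la Y,\nabla\rho\ra=aw^2(\sigma-H)=\rho^{a+2}\la J,\nabla h\ra .
\end{equation}
Fix a smooth convex function $f$ on $[0,\infty)$ with $f=0$ on $[0,1]$ and $f'=1$ on $[2,\infty)$, and let $f_\e(s)=\e f(s/\e)$. As $\e\downarrow0$, we have $f_\e'(s)\uparrow1$ and $f_\e(s)\uparrow s$ for every $s>0$. The set $\{\rho\in\operatorname{supp}\psi,\ h\geq\e\}$ is a compact subset of $\Omega$, so we may integrate by parts twice. Using $f_\e''\geq0$, \eqref{signs} and $\dv J=0$, we get
\begin{align*}
a\int_\Omega\psi(\rho)f_\e'(h)\dv Y
&\leq-a\int_\Omega\psi'(\rho)f_\e'(h)\la Y,\nabla\rho\ra\\
&=-\int_\Omega\rho^{a+2}\psi'(\rho)\la J,\nabla f_\e(h)\ra\\
&=\int_\Omega(r^{a+2}\psi')'\big|_{r=\rho}\,f_\e(h)\la J,\nabla\rho\ra .
\end{align*}
Now let $\e\downarrow0$. Since $h\la J,\nabla\rho\ra=\rho^{-a-2}w^3$, the last integral tends to the right side of \eqref{master} by dominated convergence and the co-area formula. On the left, $\dv Y$ is bounded below by \eqref{coercive}, so monotone convergence applies. This proves \eqref{master} and the integrability of $\psi(\rho)\dv Y$. The other integrability claim then follows from \eqref{coercive}.
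\end{proof}

\subsection{Almost every value is regular}

\begin{proof}[Proof of Theorem \ref{sard}]
By the co-area formula and Proposition \ref{integral}, for almost every $r>0$ the smooth surface $S=\Sigma_r\cap\Omega$ satisfies
\begin{equation}\label{good}
\mH^2(\Sigma_r\setminus S)=0,\qquad\int_S\left(1+|\nabla\log w|^2\right)<\infty .
\end{equation}
We show that every such $r$ is a regular value of $\rho$. Constants may depend on $r$. Let
\[
S_\e=S\cap\{w<\e\},\qquad V(\e)=\mH^2(S_\e).
\]

\medskip
\noindent
{\bf Step 1.} $V(\e)=O(\e^k)$ as $\e\to0$, for every $k$.
\medskip

Embed $M$ isometrically in some $\R^n$ by Nash's theorem \cite{Nash}. Since $\Sigma_r$ is compact, \eqref{eqn} gives $|\vec H|\leq|H|+C\leq C(1+|\nabla\log w|)$ on $S$. For $0<\delta<\e$, let
\[
\phi=\max\big\{0,\ \min\{1,\ \log(w/\delta),\ \log(\e/w)\}\big\}.
\]
This function has compact support in $S$, vanishes outside $S_\e$, equals $1$ where $3\delta\leq w\leq\e/3$, and satisfies $|\nabla^S\phi|\leq|\nabla\log w|$. Apply \eqref{MS} to $\phi$, let $\delta\to0$, and use the Cauchy-Schwarz inequality:
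\[
V(\e/3)\leq C\left(\int_{S_\e}\big(1+|\nabla\log w|\big)\right)^2
\leq C\,V(\e)\int_{S_\e}\left(1+|\nabla\log w|^2\right).
\]
The sets $S_\e$ decrease to the empty set, so the last integral tends to $0$ by \eqref{good}. Thus, given $k$, we have $V(\e/3)\leq3^{-k}V(\e)$ for all small $\e$. Iterating this inequality proves the claim.

\medskip
\noindent
{\bf Step 2.} $w$ has a positive lower bound on $S$.
\medskip

Cover $\Sigma_r$ by finitely many coordinate charts in which $g$ is comparable to the Euclidean metric and the coordinate gradient $D\rho$ is $\alpha$-H\"older. Suppose that $y\in S$ and that $\e=w(y)$ is small. Then, with $\ell=c\e^{1/\alpha}$,
\[
|D\rho-D\rho(y)|\leq\tfrac14|D\rho(y)|
\]
on the coordinate ball of radius $2\ell$ about $y$. In particular $0<w<C\e$ on this ball. Let $\xi=D\rho(y)/|D\rho(y)|$. For every $z\perp\xi$ with $|z|\leq\ell$, the mean value theorem gives
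\[
\rho(y+z-\ell\xi)<r<\rho(y+z+\ell\xi).
\]
Hence the projection of $S_{C\e}$ along $\xi$ contains a disc of radius $\ell$, and $V(C\e)\geq c\e^{2/\alpha}$. By Step 1, this is impossible once $\e$ is small enough.

\medskip
\noindent
{\bf Step 3.} $\Sigma_r=S$.
\medskip

Suppose that $y\in\Sigma_r$ and $w(y)=0$. By Step 2 and the continuity of $w$, a small coordinate ball $B$ about $y$ misses $S$. So $\mH^2(\Sigma_r\cap B)=0$ by \eqref{good}. In particular $\rho$ is not constant on $B$, and by the maximum principle $\rho-r$ takes both signs there. Then an open family of parallel segments in $B$ joins $\{\rho<r\}$ to $\{\rho>r\}$. Each of them meets $\Sigma_r$, so $\mH^2(\Sigma_r\cap B)>0$, a contradiction.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

We now assume that $R_M\geq0$ and $H_2(M,\Z)=0$. In particular $Q\geq0$.

\begin{proof}[Proof of monotonicity in Theorem \ref{main}]
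By Theorem \ref{sard}, $\Sigma_r$ is a closed smooth surface in $\Omega$ for almost every $r$. For such $r$, the Gauss-Bonnet theorem and Lemma \ref{topology} give $\int_{\Sigma_r}K\leq4\pi$. By Lemma \ref{identity} and the co-area formula, every non-negative $\psi\in C_0^\infty(0,\infty)$ therefore satisfies
\[
\int_\Omega\psi(\rho)\dv Y\geq\int_\Omega\psi(\rho)\,wQ-4\pi\int_0^\infty\psi\,dr .
\]
Insert this in \eqref{master}. Since $\int_0^\infty(r^{a+2}\psi')'r^{-a}\,dr=-a\int_0^\infty\psi\,dr$, the result is
\begin{equation}\label{convex}
\int_0^\infty(r^{a+2}\psi')'\,\mI\,dr\geq a\int_\Omega\psi(\rho)\,wQ\geq0 .
\end{equation}
That is, $(r^{a+2}\mI')'\geq0$ in the sense of distributions. Hence $\mI$ agrees almost everywhere with a locally Lipschitz function $\widetilde\mI$ such that
\[
\widetilde\mI'(r)=r^{-a-2}m(r)\ \text{ a.e.},\quad\text{where $m$ is non-decreasing.}
\]
As $\mI$ is smooth on the open set of regular values, $\widetilde\mI=\mI$ and $m=r^{a+2}\mI'$ at every regular value.

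We claim that $m\geq0$. If not, then $m\leq-c$ near $0$, so $\widetilde\mI(r)\geq cr^{-a-1}$ for small $r$. Then $\int_{\Sigma_r}w^2\geq r^{a+2}\mI(r)\geq cr$ for almost every small $r$, which contradicts \eqref{pole}.

Thus $\widetilde\mI$ is non-decreasing. By \eqref{dictionary}, this gives {\bf (b)}, as well as $\mF'(t)\leq0$ at every regular value. The latter is {\bf (a)}, because $t\mF'(t)=F'(t)-t^{-1}F(t)-4\pi a^2t$.
\end{proof}

\begin{proof}[Proof of rigidity in Theorem \ref{main}]
In case {\bf (b')}, $\widetilde\mI$ is constant on the interval $[t_0^{-1/a},s_0^{-1/a}]$, so $\mF'(s_0)=0$ and {\bf (a)} is an equality at $s_0$. It therefore suffices to prove {\bf (a')}.

Let $r_0=t_0^{-1/a}$ and $D=\{\rho<r_0\}=\{u>t_0\}$. The hypothesis says that $m(r_0)=0$. Since $m$ is non-negative and non-decreasing, it vanishes on $(0,r_0)$. The left side of \eqref{convex} is then zero for all $\psi$ supported in $(0,r_0)$. Hence $Q=0$ on $D\cap\Omega$, and so $\nabla w=0$ and $\mathring A=0$ there.

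The set $D\setminus\{x_0\}$ is connected by Lemma \ref{topology}. On it, $w$ is continuous, not identically zero, and locally constant wherever it is positive. So $w$ equals a constant $w_0>0$ on $D\setminus\{x_0\}$, and all $t>t_0$ are regular values.

Let $s=\rho/w_0$. Then $|\nabla s|=1$, and \eqref{eqn} gives $H=2/s$. The flow of $\nabla s$ identifies $D\setminus\{x_0\}$ with the product of $(0,r_0/w_0)$ and a level set, and $g=ds^2+g_s$ with $\partial_sg_s=2A=2g_s/s$. Thus $s^{-2}g_s$ does not depend on $s$. The flow lines are unit speed geodesics which tend to $x_0$ as $s\to0$, so $d\leq s$. Near $x_0$ we also have $s\leq d$, because $|\nabla s|=1$. Our coordinates are therefore geodesic polar coordinates near $x_0$, and $s^{-2}g_s$ tends to the unit round metric $g_{\mathbb S^2}$ as $s\to0$. We conclude that $g=ds^2+s^2g_{\mathbb S^2}$, so $D$ is a Euclidean ball of radius $r_0/w_0$.
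\end{proof}

\begin{proof}[Proof of Theorem \ref{all-levels}]
The function $\widetilde\mI$ is non-increasing and convex in the variable $r^{-a-1}=t^{2/(3-p)}$, since its derivative in this variable is $-m/(a+1)$. So we only have to show that $\Phi$ is continuous, for then $\mI=\widetilde\mI$ everywhere.

Testing $\dv J=0$ against functions of $\rho$ shows that $\int_{\Sigma_r}|J|$ equals a constant $\kappa$ for almost every $r$. With $h$ and $f_\e$ as in the proof of Proposition \ref{integral}, let $\Phi_\e(r)=\int_{\Sigma_r}f_\e(h)|J|$. This function is continuous, because its integrand is smooth and vanishes near the critical set. For $\e'<\e$ we have $0\leq f_{\e'}-f_\e\leq2\e$. Hence $|\Phi_{\e'}-\Phi_\e|\leq2\kappa\e$ almost everywhere, and by continuity everywhere. So $\Phi_\e$ converges uniformly as $\e\downarrow0$. Since $h|J|=\rho^{-a-2}w^2$, its limit is $\Phi$ by monotone convergence.
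\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Agostiniani, V.; Borghini, S., {\sl Estimates for the $p$-Green function near the pole}, arXiv:2607.27071.

\bibitem{AMMO} Agostiniani, V.; Mantegazza, C.; Mazzieri, L.; Oronzio, F., {\sl Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{AMO} Agostiniani, V.; Mazzieri, L.; Oronzio, F., {\sl A Green's function proof of the positive mass theorem}, arXiv:2108.08402.

\bibitem{BFM} Benatti, L.; Fogagnolo, M.; Mazzieri, L., {\sl Nonlinear isocapacitary concepts of mass in $3$-manifolds with nonnegative scalar curvature}, arXiv:2305.01453.

\bibitem{BPP} Benatti, L.; Pluda, A.; Pozzetta, M., {\sl Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv:2411.06462.

\bibitem{CCLT} Chan, P.-Y.; Chu, J.; Lee, M.-C.; Tsang, T.-Y., {\sl Monotonicity of the $p$-Green functions}, arXiv:2202.13832.

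\bibitem{Colding} Colding, T. H., {\sl New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), no. 2, 229--263.

\bibitem{DiBenedetto} DiBenedetto, E., {\sl $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), no. 8, 827--850.

\bibitem{HKM} Heinonen, J.; Kilpel\"ainen, T.; Martio, O., {\sl Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{HMT} Hirsch, S.; Miao, P.; Tam, L.-F., {\sl Monotone quantities of $p$-harmonic functions and their applications}, arXiv:2211.06939.

\bibitem{MRS} Mari, L.; Rigoli, M.; Setti, A. G., {\sl On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds}, arXiv:1905.00216.

\bibitem{MY} Mazurowski, L.; Yao, X., {\sl Scalar curvature lower bounds and convergence in measure}, arXiv:2609.34141.

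\bibitem{MS} Michael, J. H.; Simon, L. M., {\sl Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{MW} Munteanu, O.; Wang, J., {\sl Comparison theorems for three-dimensional manifolds with scalar curvature bounds}, arXiv:2105.12103.

\bibitem{Nash} Nash, J., {\sl The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) 63 (1956), 20--63.

\bibitem{Stern} Stern, D., {\sl Scalar curvature and harmonic maps to $\mathbb S^1$}, arXiv:1908.09754.

\bibitem{Tolksdorf} Tolksdorf, P., {\sl Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), no. 1, 126--150.

\bibitem{Whitney} Whitney, H., {\sl A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), no. 4, 514--517.

\end{thebibliography}

\end{document}
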